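\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}
\def\A{\mathbb A}\def\F{\mathbb F}\def\T{\mathbb T}
\def\OC{\mathcal O}\def\EC{\mathcal E}\def\SC{\mathcal S}\def\NC{\mathcal N}
\def\CC{\mathcal C}\def\RC{\mathcal R}\def\WC{\mathcal W}
\def\m{\mathfrak m}\def\f{\mathfrak f}\def\K{\mathbf K}
\DeclareMathOperator{\st}{St}\DeclareMathOperator{\speh}{Speh}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\spl}{Spl}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\JL}{JL}
\DeclareMathOperator{\EP}{EP}\DeclareMathOperator{\Sym}{Sym}

\title{Automorphic congruences of Speh type at non banal primes}
\author{Claude}
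\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Pi$ be a cohomological automorphic representation of the group of a Kottwitz--Harris--Taylor Shimura variety of dimension $d-1$. For every prime $l$, we construct congruences modulo $l$ which change the cuspidal support of $\Pi$ at a split place $v\nmid l$ and keep its Speh and Steinberg shape. Boyer's conjectural equality of multiplicities, so far treated for banal $l$, is proved whenever the residual Galois representation differs from its cyclotomic twist. At small levels it is proved without exception if $l$ is not a proper divisor of $d$. For every proper prime divisor $l$ of $d$ we give a counterexample.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Carayol's lemma \cite{Ca} allows one to replace the character of a modular form by a congruent one, apart from some dihedral exceptions for $l=2,3$. The same principle changes local types of automorphic forms on other groups, cf. \cite{DT} and \cite{Vi}. It applies to alternating sums of cohomology groups, so it mixes tempered and non tempered representations when the residual Galois representation is reducible.

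Let $G/\Q$ be the similitude group, of signature $(1,d-1)$ and split over a CM field $F$, of a Kottwitz--Harris--Taylor (KHT) Shimura variety. At a split place $v\mid p$, a cohomological automorphic representation $\Pi$ of $G(\A)$ has a component
$$\Pi_v\simeq\speh_s\bigl(\st_{t_1}(\rho_1)\times\dots\times\st_{t_u}(\rho_u)\bigr),$$
with $\rho_i$ cuspidal. Boyer conjectured in \cite[\S5]{Bo1} that $\rho_1$ can be replaced by any $\rho_1'$ congruent to it modulo $l\neq p$, keeping $s$, $t_1$, the level outside $v$ and the residual Hecke eigenvalues, and with an equality of multiplicities. He related this to a conjecture on the torsion in the cohomology of Harris--Taylor local systems. The main theorem of \cite[\S7]{Bo2} asserts this equality, together with a change of weight, when $\rho_1$ has supercuspidal reduction and $l$ is \emph{banal}, that is, when the order of $q_v$ modulo $l$ exceeds $d$. But for banal $l$, congruent cuspidal representations are unramified twists of each other, cf. \cite[\S1.1]{Bo1}. So every case in which the inertial class really changes was left open.

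In this article $l\ne p$ is arbitrary, and we control all the factors of $\Pi_v$. Write $\bar r_\m$ for the residual Galois representation.
\begin{itemize}
\item[(a)] The congruence exists for every $l$ and every $\bar r_\m$, with no supercuspidality assumption, provided that the level is a principal congruence subgroup at one auxiliary split place (corollary \ref{coro-exist}).
\item[(b)] The equality of multiplicities holds at every level if $\bar r_\m\not\simeq\bar r_\m(1)$. It holds for every $\bar r_\m$ at all sufficiently small levels if $l$ is not a proper divisor of $d$ (theorem \ref{thm-main} and corollary \ref{coro-boyer}). The torsion conjecture follows in the same cases (theorem \ref{thm-torsion}).
\item[(c)] This condition on $(l,d)$ is optimal: for every proper prime divisor $l$ of $d$, the conjectured equality has a counterexample (proposition \ref{prop-ex1}).
\item[(d)] The weight $\xi$ can be changed at the same time, under a congruence condition on certain weights $\xi_s$ of smaller groups. A congruence between $\xi$ and $\xi'$ alone, as assumed in \cite{Bo2}, is not sufficient, even for banal $l$ (proposition \ref{prop-ex2}).
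\end{itemize}

We do not use Frobenius weights. For $s\ge2$ we descend to a unitary group in $d/s$ variables. There the weight is regular, so only tempered representations contribute and the alternating sum loses nothing. The case $s=1$ follows by subtraction, or by using a Whittaker model at the auxiliary place. Smaller unitary groups are also used to count non tempered forms, asymptotically, in \cite{DG}.

The descent rests on the stable trace formula \cite{Ar2} and on Mok's theorems \cite{Mok}. The results which these works left pending are supplied by the preprints \cite{AGIKMS} and \cite{HD}. Our Hecke algebra uses split primes only, cf. \S\ref{para-KHT}; this is enough to determine $\bar r_\m$.

\section{Notations about representations of $GL_n(K)$}\label{para-local}

Let $K/\Q_p$ be finite and $l\ne p$. We identify $\overline\Q_l$ with $\C$. The letter $L$ denotes a large enough finite extension of $\Q_l$, with integers $\OC_L$ and uniformizer $\varpi_L$. We write $\pi\{a\}=\pi\otimes|\det|^a$, and $\times$ for normalized induction. The representations $\st_t(\rho)$ and $\speh_s(\pi)$ are as in \cite[\S2]{Bo2}, and $r_l$ is semisimplified reduction modulo $l$.

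Let $\rho$ be an integral irreducible cuspidal representation. We use two facts.
\begin{itemize}
\item The reduction $r_l(\speh_t(\rho))$ is irreducible and depends only on $r_l(\rho)$, cf. \cite[2.2.3]{Dat}. Since $\st_t(\rho)$ is a universal polynomial in the $\speh_a(\rho\{b/2\})$, its reduction also depends only on $r_l(\rho)$.
\item The number $e_\rho$ of unramified characters fixing $\rho$ depends only on $r_l(\rho)$. Indeed, it is determined by a simple character contained in $\rho$ \cite[6.2.5]{BK}, and this is a character of a pro-$p$ group.
\end{itemize}

\begin{defin}
The \emph{disc} $[\rho]$ is the set of twists of $\rho$ by unramified characters congruent to $1$. Let $\RC$ be the polynomial ring over $\C$ in symbols $X_t[\rho]$, $t\geq1$, of degree $tg$ if $\rho$ is a representation of $GL_g(K)$. Its monomials are called \emph{types}. The types $\prod X_{t_i}[\rho_i]$ and $\prod X_{t_i}[\rho_i']$ are \emph{congruent} if $r_l(\rho_i)\simeq r_l(\rho_i')$ for all $i$.

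We denote by $\WC$ the group of permutations of the set of discs which preserve $r_l$ and commute with integral unramified twists. It acts on $\RC$.
\end{defin}

If $r_l(\rho)\simeq r_l(\rho')$, then some $w\in\WC$ sends $[\rho]$ to $[\rho']$. When $\rho'$ is an unramified twist of $\rho$, apply this twist to their inertial class. Otherwise exchange $[\rho\chi]$ and $[\rho'\chi]$ for all integral unramified $\chi$, which is well defined because $e_\rho=e_{\rho'}$.

The Grothendieck ring of the groups $GL_n(K)$ is the polynomial ring in the $\st_t(\rho)$, cf. \cite{Ze}. We map it to $\RC$ by sending $\st_t(\rho)$ to $X_t[\rho]$ if $\rho$ is integral, and to $0$ otherwise. We write $\langle\Pi\rangle$ for the image of $\Pi$. By \cite{Ta}, $\speh_s(\st_t(\rho))$ is a universal polynomial in the $\st_a(\rho\{b/2\})$. Hence there is a ring endomorphism $\speh_s$ of $\RC$, \emph{commuting with $\WC$}, such that $\speh_s\langle\pi\rangle=\langle\speh_s(\pi)\rangle$ for tempered $\pi$. It extends to infinite formal sums of types.

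The Jacquet functors induce on $\RC$ the multiplicative coproduct
$$\Delta X_t[\rho]=\sum_{a+b=t}X_a[\rho\{b/2\}]\otimes X_b[\rho\{-a/2\}],\qquad X_0=1.$$
For a type $\tau$ with ordered factors $Y_1,\dots,Y_u$, let $\lambda_\tau(x)$ be the coefficient of $Y_1\otimes\dots\otimes Y_u$ in $\Delta^{u-1}x$. The factors of congruent types are ordered compatibly, so $\lambda_{w\tau}(wx)=\lambda_\tau(x)$.

\begin{lemma}\label{lem-sep}
The $\lambda_\tau$ are nonnegative on types, and $\lambda_\tau(\tau)>0$. They extend to formal sums of types and separate them.
\end{lemma}

\begin{proof}
The signs are clear. If $\lambda_\tau(\tau_1)\neq0$, then $\tau$ is obtained by cutting the segments of $\tau_1$ into pieces. Given $\tau$, this leaves finitely many $\tau_1$, and those other than $\tau$ have fewer factors. Now use induction on the number of factors.
\end{proof}

We next express $\lambda_\tau$ integrally. Let $P=MN$ be a standard parabolic subgroup, and let $M^0\subset M$ be the subgroup where the determinant of each block is a unit. Let $C\subset M$ be an open subgroup containing the center, with $C^0:=C\cap M^0\subset GL_n(\OC_K)$. Let $\sigma$ be a smooth representation of $C$ on a finite free $\OC_L$-module. Choose a principal congruence subgroup $K(a)=\bar N_aM_aN_a$ with $M_a\subset\ker\sigma$. Put $J=C^0K(a)$, and extend $\sigma|_{C^0}$ to $J$, trivially on $K(a)$.

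Call $m\in C$ positive if $mN_am^{-1}\subset N_a$ and $m\bar N_am^{-1}\supset\bar N_a$. For any smooth $\OC_L[GL_n(K)]$-module $V$, let $\Theta_m$ be the operator on $(V\otimes\sigma)^J$ obtained by applying $m$ and then averaging over the pro-$p$ group $N_a$. It depends only on $mC^0$, and $\Theta_m\Theta_{m'}=\Theta_{mm'}$. Thus these operators commute.

For $\Pi$ of finite length, let $n_\sigma(\Pi)$ be the dimension of the part of $(\Pi\otimes\sigma)^J$ on which all eigenvalues of all $\Theta_m$ are congruent to $1$. By Jacquet's lemma, $(\Pi\otimes\sigma)^J\to(\Pi_N\otimes\sigma)^{C^0}$ is onto, it takes $\Theta_m$ to $m$, and some $\Theta_m$ is nilpotent on its kernel. The positive elements generate $C$. So $n_\sigma(\Pi)$ is also the dimension of the part of $(\Pi_N\otimes\sigma)^{C^0}$ on which the eigenvalues of $C$ are congruent to $1$.

\begin{lemma}\label{lem-SS}
Let $\tau,\tau'$ be congruent types of degree $n$. There are finitely many rational numbers $c_\f$, groups $C_\f$, and representations $\sigma_\f,\sigma_\f'$ of $C_\f$ as above, such that $\sigma_\f/\varpi_L\simeq\sigma'_\f/\varpi_L$ and, for all $\Pi$,
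$$\lambda_\tau\langle\Pi\rangle=\sum_\f c_\f\,n_{\sigma_\f}(\Pi),\qquad
\lambda_{\tau'}\langle\Pi\rangle=\sum_\f c_\f\,n_{\sigma'_\f}(\Pi).$$
\end{lemma}

\begin{proof}
Write $\tau=\prod X_{t_i}[\rho_i]$, and let $\delta=\bigotimes\speh_{t_i}(\rho_i)$, a representation of a Levi subgroup $M$. Let $\EP$ be the Euler--Poincar\'e pairing of $M$ with fixed central character, taken to be $0$ for distinct central characters. It kills properly induced representations and makes the discrete series orthonormal \cite[III.4]{SS}. Modulo properly induced representations, $\speh_t(\rho)=(-1)^{t-1}\st_t(\rho)$. Let $\chi$ run through the unramified characters of $M$ congruent to $1$, and let $\Pi_M$ be the normalized Jacquet module. Then
$$\sum_\chi\EP(\delta\chi,\Pi_M)=\prod_i(-1)^{t_i-1}(e_{\rho_i})_l\cdot\lambda_\tau\langle\Pi\rangle,$$
where $(\ )_l$ denotes the $l$-part.

The resolution of Schneider and Stuhler \cite[II.3]{SS} gives, for irreducible $V$,
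$$\EP(\delta\chi,V)=\sum_\f(-1)^{\dim\f}\dim\Hom_{C_\f}(\delta^{Q_\f}\otimes\epsilon_\f\chi,V).$$
Here $\f$ runs through the orbits of facets of the semisimple building of $M$, represented by facets adjacent to the standard vertex. The group $C_\f$ is the stabilizer, $\epsilon_\f$ is its orientation character, and $Q_\f$ is a small open normal pro-$p$ subgroup of $C_\f$. Each character of $C_\f/C^0_\f$ congruent to $1$ is the restriction of exactly $[M:C_\f M^0]_l$ characters $\chi$. Summing over $\chi$ gives the first formula, where $\sigma_\f$ is a lattice in the dual of $\delta^{Q_\f}\otimes\epsilon_\f$, twisted by the character which normalizes the Jacquet module.

The numbers $c_\f$ so obtained are the same for $\tau'$. Finally $\delta$ and $\delta'$ have the same irreducible reduction, and taking $Q_\f$-invariants commutes with reduction.
\end{proof}

\section{KHT groups and their weights}\label{para-KHT}

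Let $F=F^+E$, with $F^+$ totally real and $E$ imaginary quadratic. Let $B$ be a central division algebra of degree $d\geq 2$ over $F$ which, at each place, is split or a division algebra. Let $G/\Q$ be a similitude group attached to $B$ as in \cite[I.7]{HT}. It is quasi-split at the primes not split in $E$, and its signatures are $(1,d-1),(0,d),\dots,(0,d)$. Write $\nu$ for the similitude character, $Z$ for the center, and $U_d=\ker\nu$. Let $\Sigma\neq\emptyset$ be the set of places of $F^+$ above which $B$ ramifies.

For each proper divisor $n$ of $d$, fix the unitary group $U_n$, viewed over $\Q$, of a division algebra of degree $n$ over $F$. We require it to be the multiplicative group of a division algebra at $\Sigma$, and quasi-split at the other finite places. The only obstruction to its existence is a parity condition \cite[\S2]{Cl}, which is met by adjusting one signature.

A \emph{weight} is an irreducible algebraic representation. Over $\C$, the group $U_n$ is a product of copies of $GL_n$. Let $\xi$ be a weight of $U_n$, and let $n=ks$. Suppose that, in each copy, the highest weight of $\xi$ consists of integers $a_1\ge\dots\ge a_k$, each repeated $s$ times. We then let $\xi_s$ be the weight of $U_k$ with highest weights
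$$\bigl(a_i+(s-1)(k-i)\bigr)_{1\le i\le k}.$$
Otherwise we put $\xi_s=0$. For $s\ge2$ these sequences are strictly decreasing, so
\begin{equation}\label{eq-reg}
(\xi_s)_{s'}=0\quad\text{whenever } s,s'\ge2.
\end{equation}
For a weight of $G$, we apply this construction to its restriction to $U_d$.

\begin{defin}
Two algebraic representations of $U_n$ are \emph{congruent} if they have the same trace on the elements of $U_n(\Q_l)$ of finite order prime to $l$. Two weights $\xi,\xi'$ of $G$ are \emph{$s$-congruent} if $\xi_s,\xi'_s$ are congruent and the central characters of $\xi,\xi'$ agree modulo $l$ on the maximal compact subgroup of $Z(\Q_l)$. They are \emph{totally congruent} if this holds for every $s\mid d$.
\end{defin}

In particular $\xi'=\xi$ is always allowed. On any compact subgroup of $U_n(\Q_l)$, congruent weights have the same Brauer character, and hence have stable lattices with isomorphic reductions. Indeed, one can make a reduction semisimple by taking a basis adapted to a composition series and rescaling its $j$-th block by $\varpi_L^{j/h}$, for $h$ large.

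Choose a place of $E$ above each split prime $x$. Then $G(\Q_x)=\Q_x^\times\times\prod_z(B_z^{op})^\times$, where $z$ runs through the places of $F$ above the chosen one. Let $\spl$ be the set of those $z\nmid l$ at which $B$ splits. Write $p_z$ and $q_z$ for the residue characteristic and cardinality, and $K_z(a)$ for the principal congruence subgroups.

Fix $v\in\spl$, put $p=p_v$, and write $G(\A^\infty)=G(\A^{\infty,v})\times GL_d(F_v)$. Fix a compact open subgroup $I^v\subset G(\A^{\infty,v})$. Let $S$ be a finite set of primes, containing $p$, $l$ and those below $\Sigma$, outside which $I^v$ is maximal. Let $\spl^S$ be the set of $z\in\spl$ with $p_z\notin S$. An \emph{auxiliary place} is a place $y\in\spl$ with $p_y\in S\setminus\{2,p\}$.

Let $\T_n$ be the $\overline\Z_l$-algebra generated by the usual Hecke operators $T_{z,1},\dots,T_{z,n}^{\pm1}$ of $GL_n(F_z)$, for $z\in\spl^S$. If $I^v\subset Z(\A)U_d(\A)$, we let $\T$ be the full unramified Hecke algebra of $G$ at the split primes outside $S$. Otherwise we put $\T=\T_d$. The inclusion always holds if $d$ is odd, if $F/F^+$ is unramified at all finite places, or if $I^v$ is sufficiently small.

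A representation \emph{belongs to} a maximal ideal $\m$ if it is unramified at the places involved and its Hecke eigenvalues lift $\m$. We then write $\Pi\in\m$.

\begin{defin}
A maximal ideal $\m$ is \emph{exceptional} if, for every $z\in\spl^S$, its multiset of Satake parameters at $z$ is stable under multiplication by $q_z$.
\end{defin}

In Galois terms this says that $\bar r_\m\simeq\bar r_\m(1)$. Taking determinants, it forces $[F(\zeta_l):F]$ to divide $d$. So for given $F$ and $d$, exceptional ideals exist for only finitely many $l$, and never for banal $l$.

Let $\Pi$ be a $\xi$-cohomological automorphic representation of $G(\A)$. We recall from \cite[Lemme 3.2, Corollaire 3.3]{Bo1} that $\Pi_v\simeq\speh_s(\pi)$ with $\pi$ tempered, and that the relative Lie algebra cohomology of $\Pi_\infty\otimes\xi$ lies in degrees $d-s,d-s+2,\dots,d+s-2$, with the same dimension $d_\xi(\Pi_\infty)$ in each. Its Euler characteristic is therefore
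\begin{equation}\label{eq-chi}
\chi_\xi(\Pi_\infty)=(-1)^{d-s}s\,d_\xi(\Pi_\infty).
\end{equation}
Fix a maximal ideal $\m$ of $\T$, and define the formal sum of types
$$\NC_s(\xi)=\sum_{\Pi\in\m,\ \Pi_v\simeq\speh_s(\pi)}m(\Pi)\,d_\xi(\Pi_\infty)\dim(\Pi^{\infty,v})^{I^v}\,\langle\pi\rangle,$$
where $m(\Pi)$ is the automorphic multiplicity. For an auxiliary place $y$ and a level $I^{v,y}$ outside $v$ and $y$, define $\NC^y_s(\xi)$ in the same way, with $\dim(\Pi^{\infty,v,y})^{I^{v,y}}$ and no condition on $\Pi_y$. We shall see that its coefficients are finite.

\section{$\overline\Q_l$-cohomology groups}\label{para-Hi}

Let $\K$ be a compact open subgroup and $\sigma$ a smooth finite dimensional representation of $\K$. We write $e_{\K,\sigma}$ for the normalized character of $\sigma$, so that $\tr\Pi(e_{\K,\sigma})=\dim(\Pi\otimes\sigma)^\K$. Functions with the same traces are identified.

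A \emph{test function} on $U_n(\A^{\infty,v})$ is a finite $\C$-linear combination of functions $e_{\K,\sigma}$ with $\K$ maximal and $\sigma$ trivial at $\spl^S$. It is \emph{neat} if, for some auxiliary place $y$, the projections of these groups $\K$ to $GL_n(F_y)$ contain no root of $P_l=1+X+\dots+X^{l-1}$. We put
$$\EC_n(\xi,\m,f)=\sum_{\Pi\in\m}m(\Pi)\,\chi_\xi(\Pi_\infty)\tr\Pi^{\infty,v}(f)\,\langle\Pi_v\rangle,$$
the sum being over automorphic representations of $U_n(\A)$. Everything in this section also holds, with the same proofs, if an auxiliary place is removed from the ad\`eles together with $v$.

\begin{lemma}\label{lem-GU}
There is a test function $f$ on $U_d(\A^{\infty,v})$ such that
$$\sum_{\Pi\text{ on }G}m(\Pi)\chi_\xi(\Pi_\infty)\dim(\Pi^{\infty,v})^{I^v}
=\sum_{\Pi\text{ on }U_d}m(\Pi)\chi_\xi(\Pi_\infty)\tr\Pi^{\infty,v}(f),$$
both sums being over the $\Pi\in\m$ with any given component at $v$. It depends on $\xi$ only through the reduction of its central character. At each auxiliary place, the groups defining $f$ project into the projection of $I^v$.
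\end{lemma}

\begin{proof}
We use repeatedly that a positive rational number which is a unit everywhere equals $1$.

Suppose first that $\T=\T_d$. Write $G(\A)=\coprod_jG(\Q)Z(\R)U_d(\A)g_jI^v$, with finitely many $g_j\in G(\A^\infty)$ which are central at the split primes. The $j$-th piece gives the locally symmetric space of $U_d$ of level $\K_j=g_jI^vg_j^{-1}\cap U_d(\A^{\infty,v})$. So $f=\sum_je_{\K_j,1}$ works.

Suppose now that $I^v\subset H:=Z(\A)U_d(\A)$. The group $H$ is open and normal, and $G(\Q)\cap H=Z(\Q)U_d(\Q)$ by Hasse's norm theorem. Choose representatives $g_j$ of the finite set $G(\Q)H\backslash G(\A)$, trivial at infinity and at the split primes. Put $Z^1=Z\cap U_d$. As a representation of $H$, the space of automorphic forms on $G$ with central character $\psi$ is the sum of the $g_j$-conjugates of $\psi\boxtimes\mathcal A$, where $\mathcal A$ is the space of forms on $U_d$ with central character $\psi|_{Z^1(\A)}$.

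Let $Z_c$ be the product of the groups $\Z_x^\times\times\{1\}$ at the split primes and of the maximal compact subgroups of $Z(\Q_x)$ at the others. Then $I_j:=g_jI^vg_j^{-1}\subset Z_cU_d(\A^{\infty,v})$. Only the finitely many characters $\psi_0=\psi|_{Z_c}$ trivial on $I^v\cap Z_c$ contribute. For such a $\psi_0$, the $I_j$-invariants of $\psi\boxtimes\Pi^{\infty,v}$ are $(\Pi^{\infty,v}\otimes\sigma_{j,\psi_0})^{\K_j}$, where
$$\K_j=I_jZ_c\cap U_d(\A^{\infty,v}),\qquad\sigma_{j,\psi_0}(iz)=\psi_0(z)^{-1}.$$

It remains to count the possible $\psi$, given $\psi_0$ and a $\xi$-cohomological $\Pi\in\m$ on $U_d$ for which this space is nonzero. Let $\omega$ be the central character of $\Pi$. By our first remark, the trivial character of $Z(\Q)$, the inverse central character of $\xi$ on $Z(\R)$, $\omega$ and $\psi_0$ glue to a character of the finite index subgroup $A=Z(\Q)Z(\R)Z^1(\A)Z_c$. Pass to the associated $l$-adic characters. By Chebotarev's theorem, $\m$ determines the reduction of $\omega$. So the reduction of our character of $A$ depends only on $\m$, $\psi_0$ and the reduced central character of $\xi$. Each extension of this reduction to $Z(\A)$ lifts to exactly $[Z(\A):A]_l$ characters $\psi$. The number $a(\psi_0)$ of those $\psi$ which are compatible with $\m$ thus depends only on the same data. Take $f=\sum_{j,\psi_0}a(\psi_0)e_{\K_j,\sigma_{j,\psi_0}}$.
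\end{proof}

We recall what we need from \cite[Theorems 2.5.1, 3.2.1, 5.1.2 and Proposition 3.1.1]{Mok} about the quasi-split form $U_n^*$.
\begin{itemize}
\item A local Arthur parameter $\psi$ defines a nonzero stable distribution $h\mapsto h(\psi)$, compatible with parabolic induction. At a split place it is the character of the representation of $GL_n$ attached to $\psi$. At any other finite place it is the twisted trace of this representation on a function depending only on $h$. By the fundamental lemma, its value on the unit of a hyperspecial Hecke algebra is $1$ if $\psi$ is unramified, and $0$ otherwise.
\item The discrete series of a Levi subgroup are partitioned into nonempty packets. A tempered parameter $\phi$ comes from one such packet, unique up to conjugacy, and $h(\phi)$ is the sum of the characters induced from its members.
\item The stable discrete trace formula is a linear combination of the $h(\psi)=\prod_xh_x(\psi_x)$, over global parameters $\psi$. The simple parameters $\pi_0\boxtimes S_s$ of $U_n^*$ have coefficient $1$. Here $\pi_0$ is cuspidal and $S_s$ is the $s$-dimensional representation of Arthur's $SL_2$.
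\end{itemize}
For a function $h$ on $U_n$, we write $h(\psi)$ for the value on its transfer to $U_n^*$.

For a weight $\eta$ of $U_k$, let $\CC(\eta)$ be the set of cuspidal representations $\pi$ of $GL_k(\A_F)$ which are parameters of $U_k^*$, have the infinitesimal character of $\eta^\vee$, and are square integrable above $\Sigma$. Put $\CC(0)=\emptyset$. By \cite[VII.1.9, VII.1.11]{HT}, such a $\pi$ is tempered at all finite places and has an $l$-adic Galois representation, compatible outside $l$ with the semisimple local correspondence. In particular its cuspidal supports outside $l$ are integral.

Fix a Hecke character of $E$ which extends the quadratic character of $E/\Q$, equals $z/|z|$ at infinity, and is unramified at the split primes. Let $\kappa$ be its composite with the norm from $F$. For $\pi$ on $GL_k$, put
$$\kappa_s=\kappa^{(k-1)(s-1)},\qquad\pi[s]=(\pi\otimes\kappa_s)\boxtimes S_s.$$
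The twist gives $\pi[s]$ the parity of a parameter of $U^*_{ks}$.

\begin{prop}\label{prop-trace}
There are nonzero constants $c_{n,s}$ such that, for every weight $\xi$ of $U_n$ and every $h\in C_c^\infty(U_n(\A^\infty))$,
$$\sum_\Pi m(\Pi)\chi_\xi(\Pi_\infty)\tr\Pi^\infty(h)=\sum_{s\mid n}c_{n,s}\sum_{\pi\in\CC(\xi_s)}h(\pi[s]).$$
\end{prop}

\begin{proof}
Apply the stabilization \cite{Ar2} to $h_\xi\otimes h$, where $h_\xi$ is the Euler--Poincar\'e function, whose traces are the $\chi_\xi(\Pi_\infty)$. As in \cite{Ko}, proper endoscopic groups do not contribute: at a place of $\Sigma$ they become proper Levi subgroups of $GL_n$, so the transfers vanish. At such a place, the transfer of $h$ to $GL_n$ kills all properly induced representations. So only simple parameters $\pi_0\boxtimes S_s$, with $\pi_0$ square integrable above $\Sigma$, remain.

By the purity lemma \cite[Lemme 4.9]{Cl0}, $\pi_0$ is tempered at infinity. The infinitesimal character of $\xi^\vee$ must be a union of strings of $s$ consecutive numbers, whose midpoints form that of $\pi_0$. This says exactly that the parameter is $\pi[s]$ with $\pi\in\CC(\xi_s)$.

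The transfer of $h_\xi$ is a nonzero multiple, independent of $\xi$, of the Euler--Poincar\'e function of $U_n^*(\R)$. By \cite{AMR}, the stable character of $\pi[s]$ at infinity is the Adams--Johnson sum $\sum_j(-1)^{q(H_j)-q(H^*)}A_{\mathfrak q_j}$. Here the $H_j$ are the Levi subgroups of the $\mathfrak q_j$, they are inner forms of a product $H^*$ of quasi-split unitary groups in $s$ variables, and $q$ is half the dimension of the symmetric space. By \cite{VZ}, $\chi_\xi(A_{\mathfrak q_j})$ is $(-1)^{q(U_n^*)-q(H_j)}$ times the Euler characteristic of the compact dual attached to $H_j$, which is positive. So all terms have the same sign, and their sum depends only on $n$ and $s$.
\end{proof}

By linear independence of characters, we may impose on both sides the Hecke eigenvalues and the component at $v$. Thus, setting
$$\SC_{n,s}(\xi,\m,f)=\sum_{\pi\in\CC(\xi_s),\ \pi[s]\in\m}f(\pi[s])\,\langle\pi_v\otimes\kappa_{s,v}\rangle,$$
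we get
\begin{equation}\label{eq-E}
\EC_n(\xi,\m,f)=\sum_{s\mid n}c_{n,s}\,\speh_s\bigl(\SC_{n,s}(\xi,\m,f)\bigr).
\end{equation}
For the function $f$ of lemma \ref{lem-GU}, equation (\ref{eq-chi}) also gives
\begin{equation}\label{eq-N}
(-1)^{d-s}s\,\NC_s(\xi)=c_{d,s}\,\SC_{d,s}(\xi,\m,f).
\end{equation}

\begin{lemma}\label{lem-descent}
Let $d=ks$, and let $f$ be a test function for $U_d$. There is a test function $f'$ for $U_k$ such that $f'(\pi)=f(\pi[s])$ for every $\eta$ and every $\pi\in\CC(\eta)$.

Suppose that the groups defining $f$ have pro-$p_y$ projection at an auxiliary place $y$, that $l\mid q_y-1$, and that $l\nmid k$. Then $f'$ can be taken neat.
\end{lemma}

\begin{proof}
By linearity we may assume that $f=\bigotimes f_x$, with each $f_x$ supported in a compact open subgroup, which in the second case is pro-$p_y$ at $y$. At almost all places, including those of $\spl^S$, we take the unit for $f'_x$.

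Let $x$ be one of the other places. Consider the function $\phi\mapsto f_x(\phi[s])$ on tempered parameters. The restriction of an induced representation to a compact subgroup is unchanged by unramified twists of the inducing representation. So this function is constant on each family of unramified twists. It is supported on finitely many families, since it vanishes unless the representation of $GL_d$ attached to $\phi[s]$ has vectors fixed by a given open subgroup.

We now use the trace Paley--Wiener theorem, \cite{BDK} and \cite[\S3]{Ar1}. Consider a function on pairs $(M,\delta)$, where $\delta$ is a unitary discrete series of a Levi subgroup $M$. If it is invariant under conjugation and unitary unramified twists, and is supported on finitely many orbits, then it has the form $\tr(\mathrm{Ind}\,\delta)(f'_x)$. Moreover the coordinates of $f'_x$ on the other elements of Arthur's basis can be taken to be zero. Prescribe the value $f_x(\phi[s])$, divided by the size of the packet, at each $\delta$ in the packet of $\phi$. Then $f'_x(\phi)=f_x(\phi[s])$. At $x\in\Sigma$ the same applies, up to sign, to the packets $\{\JL^{-1}(\pi_x)\}$.

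Let $g$ be regular semisimple, and elliptic in a Levi subgroup $M$. By construction, the tempered traces of the constant term $f'_{x,M}$ do not change when it is multiplied by a unitary unramified character $\chi$ of $M$. By Kazhdan's density theorem \cite{Ka}, neither do its orbital integrals. So if the orbital integral of $f_x'$ at $g$ is nonzero, then $\chi(g)=1$ for all $\chi$, and $g$ is compact. We may therefore restrict $f'_x$ to the open and closed set of compact elements. Cut its support into pieces, each contained in a compact open subgroup, and average each piece under conjugation by that subgroup. This writes $f'_x$ as a combination of functions $e_{\K,\sigma}$.

In the second case, tamely ramified characters are trivial on pro-$p_y$ groups. So at $y$ the same argument applies to all unitary tame characters $\chi$. A nonzero orbital integral then forces $g=(g_i)\in\prod GL_{k_i}(F_y)$ to have each $\det g_i$ in the principal units. Suppose that $\overline{\langle g\rangle}$ contains a root $\gamma$ of $P_l$. Each $\gamma_i$ lies in the field $F_y[g_i]$, and $\zeta_l\in F_y$, so $\gamma_i$ is a scalar of order $l$. Its determinant is a principal unit, so $l\mid k_i$ for all $i$. This contradicts $l\nmid k$.

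Hence we may restrict $f'_y$ to the set of compact $g$ such that $\overline{\langle g\rangle}$ contains no root of $P_l$. This set is open and closed, as the condition depends only on the reduction of the characteristic polynomial. Each such $g$ lies in a compact open subgroup containing no root of $P_l$, and we conclude as before.
\end{proof}

The coefficients of $f'$ need not be integral. This will not matter, because the identities of the next section are linear in the test function.

\section{Integral cohomology groups}

Let $\K\subset U_n(\A^\infty)$ be compact open and maximal at $\spl^S$. Let $V$ be a finitely generated $\OC_L$-module with a continuous action of $\K$, trivial at $\spl^S$. We denote by $H^i(\K,V)$ the cohomology of $U_n(\Q)$ with values in the module of $\K$-equivariant functions $U_n(\A^\infty)\to V$. By Shapiro's lemma it is a finite sum of groups $H^i(\Gamma_j,V)$, where $\Gamma_j=U_n(\Q)\cap g_j\K g_j^{-1}$. So it is finitely generated. If no $\Gamma_j$ has an element of order $l$, it vanishes above the dimension $D$ of the symmetric space.

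\begin{lemma}\label{lem-carayol}
Suppose that $\m$ is not exceptional, or that the projection of $\K$ at some auxiliary place contains no root of $P_l$. Then $H^i(\K,V)_\m=0$ for $i>D$.
\end{lemma}

\begin{proof}
An element of order $l$ of $U_n(\Q)$ lies in a division algebra, so it is a root of $P_l$. This settles the second case.

In the first case, there are $z\in\spl^S$ and $j$ such that $T_{z,j}\notin\m$ and $q_z^j\not\equiv1\bmod l$. Indeed, $T_{z,j}$ gives the $j$-th elementary symmetric function of the Satake parameters, up to a unit. The operator $T_{z,j}$ factors through the cohomology at a level which is parahoric at $z$, with $GL_j(\F_{q_z})$ as a quotient. A root of $P_l$ in $GL_j(\F_{q_z})$ would permute the $q_z^j-1$ nonzero vectors in orbits of length $l$, which is impossible. So the cohomology at that level vanishes for $i>D$, and $T_{z,j}$ kills $H^i(\K,V)$.
\end{proof}

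\begin{prop}\label{prop-euler}
Let $\xi,\xi'$ be congruent weights of $U_n$, and let $f$ be a test function. Suppose that $\m$ is not exceptional, or that $f$ is neat. Then for all congruent types $\tau,\tau'$,
$$\lambda_\tau\bigl(\EC_n(\xi,\m,f)\bigr)=\lambda_{\tau'}\bigl(\EC_n(\xi',\m,f)\bigr).$$
In particular $\EC_n(\xi',\m,f)=w\,\EC_n(\xi,\m,f)$ for all $w\in\WC$.
\end{prop}

\begin{proof}
We may assume that $f=e_{\K^v,\sigma^v}$. Let $\sigma,\sigma'$ be one of the pairs of lemma \ref{lem-SS}, with a common group $J$, and put $\K=\K^vJ$. Choose a lattice $\Lambda$ in $\sigma^v$, and lattices $W,W'$ in $\xi,\xi'$ with isomorphic reductions. Put $V=W\otimes\Lambda\otimes\sigma$ and $V'=W'\otimes\Lambda\otimes\sigma'$.

The operators $\Theta_m$ act on the modules of functions above, commuting with $U_n(\Q)$ and with the Hecke operators. Let $\mathfrak n$ be the ideal generated by $\m$ and the $\Theta_m-1$. Matsushima's formula gives
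$$\sum_i(-1)^i\operatorname{rk}H^i(\K,V)_{\mathfrak n}=\sum_{\Pi\in\m}m(\Pi)\chi_\xi(\Pi_\infty)\tr\Pi^{\infty,v}(f)\,n_\sigma(\Pi_v).$$
By lemma \ref{lem-carayol}, the long exact sequence of multiplication by $\varpi_L$, localized at $\mathfrak n$, is finite. So the left side equals $\sum_i(-1)^i\dim H^i(\K,V/\varpi_L)_{\mathfrak n}$. The same holds for $V'$. The isomorphism $V/\varpi_L\simeq V'/\varpi_L$ respects all the operators, so the two right sides agree.

Multiplying by $c_\f$ and summing over $\f$ proves the first assertion. For the second, take $\tau'=w\tau$ and apply lemma \ref{lem-sep}.
\end{proof}

\section{Automorphic congruences}

Consider
\begin{itemize}
\item any prime $l\neq p$, any level $I^v$, and a maximal ideal $\m$ of $\T$;
\item a divisor $s$ of $d$, and two $s$-congruent weights $\xi,\xi'$ of $G$;
\item an element $w\in\WC$.
\end{itemize}

\begin{thm}\label{thm-main}
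\emph{(i)} For every auxiliary place $y$, we have $\NC^y_s(\xi')=w\,\NC^y_s(\xi)$. More precisely, $\lambda_\tau(\NC^y_s(\xi))=\lambda_{\tau'}(\NC^y_s(\xi'))$ for all congruent types $\tau,\tau'$.

\emph{(ii)} If $s=1$, assume that $\xi,\xi'$ are totally congruent. Then
$$\NC_s(\xi')=w\,\NC_s(\xi)$$
in each of the following cases:
\begin{itemize}
\item[(A)] $\m$ is not exceptional;
\item[(B)] $l$ is not a proper divisor of $d$, and $I^v$ has pro-$p_y$ projection at some auxiliary place $y$ with $l\mid q_y-1$.
\end{itemize}
\end{thm}

The qualitative form of the theorem has no exceptional case.

\begin{coro}\label{coro-exist}
Suppose that $I^v=I^{v,y}K_y(a)$, with $y$ auxiliary and $a\ge1$. Let $\Pi\in\m$ be $\xi$-cohomological, with $(\Pi^{\infty,v})^{I^v}\neq0$ and $\Pi_v\simeq\speh_s(\st_{t_1}(\rho_1)\times\dots\times\st_{t_u}(\rho_u))$. Let $\rho_i'$ be cuspidal with $r_l(\rho'_i)\simeq r_l(\rho_i)$. Assume either that $[\rho_i']=w[\rho_i]$ for all $i$, or that the $\rho_i'$ are pairwise inertially inequivalent.

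Then there is a $\xi'$-cohomological automorphic $\Pi'\in\m$, with $(\Pi'^{\infty,v})^{I^v}\neq0$ and
$$\Pi'_v\simeq\speh_s\bigl(\st_{t_1}(\rho'_1\chi_1)\times\dots\times\st_{t_u}(\rho'_u\chi_u)\bigr),$$
where the $\chi_i$ are unramified and congruent to $1$.
\end{coro}

\begin{proof}[Proof of the theorem]
Let $f$ be given by lemma \ref{lem-GU}. It is the same for $\xi$ and $\xi'$.

(a) \emph{Part} (ii) \emph{for $s\ge2$.} If $\xi_s=0$, then $\xi_s'=0$ and both sides vanish by (\ref{eq-N}). Otherwise put $k=d/s$, and let $f'$ be given by lemma \ref{lem-descent}. By (\ref{eq-reg}), formula (\ref{eq-E}) for $U_k$ and $\xi_s$ has a single term. Hence
\begin{equation}\label{eq-desc}
c_{k,1}\,\SC_{d,s}(\xi,\m,f)=\sum_{\m'}\EC_k(\xi_s,\m',f')\otimes\kappa_{s,v},
\end{equation}
and likewise for $\xi'$. Here $\m'$ runs through the maximal ideals of $\T_k$ whose Satake parameters $\alpha_1,\dots,\alpha_k$ at each $z$ yield those of $\m$ as the multiset
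$$\bigl\{\alpha_i\,\kappa_s(\varpi_z)\,q_z^{(s-1)/2-j}:\ 1\le i\le k,\ 0\le j<s\bigr\}.$$
Each type occurs in finitely many terms of (\ref{eq-desc}).

If one $\m'$ is exceptional, so is $\m$. Thus in case (A) no $\m'$ is exceptional. In case (B), $k$ is a proper divisor of $d$, so $l\nmid k$ and $f'$ is neat. In both cases proposition \ref{prop-euler} applies to each term. Since $w$ commutes with the twist by $\kappa_{s,v}$, we conclude by (\ref{eq-N}).

(b) \emph{Part} (ii) \emph{for $s=1$.} By (\ref{eq-E}) and (\ref{eq-N}),
$$\EC_d(\xi,\m,f)=\sum_{s'\mid d}(-1)^{d-s'}s'\,\speh_{s'}\bigl(\NC_{s'}(\xi)\bigr).$$
Proposition \ref{prop-euler} applies to the left side, as $f$ is neat in case (B). By (a), and since $w$ commutes with $\speh_{s'}$, the element $w$ takes each term with $s'\ge2$ to the corresponding term for $\xi'$. So it does the same to the term $s'=1$.

(c) \emph{Part} (i). We now remove both $v$ and $y$ from the ad\`eles in the definition of $f$ and $f'$.

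Let $\pi[s']\in\m$. The reduction of its Galois representation is determined by $\m$. So is the restriction of this representation to the wild inertia group at $y$, because $p_y\neq l$. This restriction determines the depth of the component at $y$, cf. \cite{ABPS}. Thus \emph{all these components have the same depth}. It follows that only finitely many $\pi[s']\in\m$, of weight $\xi$ or $\xi'$ and with $f(\pi[s'])\neq0$, contribute to $\lambda_\tau$ or $\lambda_{\tau'}$. In particular the coefficients of $\NC^y_s$ are finite.

By \cite{Ro} and \cite{MW}, there are idempotents $e_b$, $b\ge1$, attached to characters of compact open pro-$p_y$ subgroups of $GL_n(F_y)$, with the following property. On a given irreducible representation, and for $b$ large, the trace of $e_b$ is $1$ if the representation is generic, and $0$ otherwise. Take $b$ large enough for our finite set.

Tempered representations are generic, and $\speh_{s'}(\pi_y)$ is not when $s'\geq2$. So, up to a nonzero constant independent of the weight and of $\tau$, the number $\lambda_\tau(\NC^y_s(\xi))$ is the value of $\lambda_\tau$ on
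$$\EC_d(\xi,\m,f\otimes e_b)\quad\text{if }s=1,\qquad
\sum_{\m'}\EC_k(\xi_s,\m',f'\otimes e_b)\otimes\kappa_{s,v}\quad\text{if }s\ge2.$$
The same holds for $\tau'$ and $\xi'$. These test functions are neat, so proposition \ref{prop-euler} gives the equality of the two values. Lemma \ref{lem-sep} then gives the statement about $w$.
\end{proof}

\begin{proof}[Proof of the corollary]
Put $\tau=\prod X_{t_i}[\rho_i]$ and $\tau'=\prod X_{t_i}[\rho_i']$. The coefficients of $\NC_s^y(\xi)$ are nonnegative, and that of $\tau$ is positive. In the first case, $\tau'=w\tau$ occurs in $\NC_s^y(\xi')$ by (i). In the second case, (i) gives $\lambda_{\tau'}(\NC_s^y(\xi'))>0$. No two segments of $\tau'$ can be joined, so $\tau'$ is the only type on which $\lambda_{\tau'}$ is nonzero, and again $\tau'$ occurs.

This gives $\Pi'$ with $I^{v,y}$-fixed vectors. By (c), $\Pi'_y$ has the same depth as $\Pi_y$. Finally, an irreducible representation of $GL_d(F_y)$ has $K_y(a)$-fixed vectors exactly when its depth is at most $a-1$.
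\end{proof}

Let us recover Boyer's formulation. For a cuspidal $\pi_v$, let $\mathcal A_{\xi,\pi_v}(r,s)$ be the set of $\xi$-cohomological $\Pi\in\m$ such that $\Pi_v$ has a factor $\speh_s(\st_{r-s+1}(\rho))$, with $\rho$ an unramified twist of $\pi_v$. The representation $R_{\pi_v}(r,i)(\Pi_v)$ of \cite[\S4]{Bo2} is a sum over the factors of $\Pi_v$ with $\rho_j=\pi_v\chi_j$, $\chi_j$ unramified. In each term, that factor is replaced by a universal polynomial in the $\st_a(\rho_j\{b/2\})$, and Frobenius acts through $\chi_j$ times a fixed power of $q_v^{1/2}$.

\begin{coro}\label{coro-boyer}
Under the hypotheses of theorem \ref{thm-main} \emph{(ii)}, let $\pi_v,\pi'_v$ be cuspidal with $r_l(\pi_v)\simeq r_l(\pi_v')$. For all $r$ and $i$, the sum
\begin{equation}\label{eq-boyer}
\sum_{\Pi\in\mathcal A_{\xi,\pi_v}(r,s)}m(\Pi)\,d_\xi(\Pi_\infty)\dim(\Pi^{\infty,v})^{I^v}\;r_l\bigl(R_{\pi_v}(r,i)(\Pi_v)\bigr)
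\end{equation}
is unchanged when $(\xi,\pi_v)$ is replaced by $(\xi',\pi_v')$.
\end{coro}

The sum becomes finite on taking $K_v(n)$-invariants. Taking dimensions then gives the equality of \cite[\S7]{Bo2}.

\begin{proof}
Choose $w$ with $w[\pi_v]=[\pi'_v]$. By \S\ref{para-local}, membership in $\mathcal A_{\xi,\pi_v}(r,s)$ and the last factor of (\ref{eq-boyer}) depend on $\Pi_v=\speh_s(\pi)$ only through $\tau=\langle\pi\rangle$. Both are unchanged when $(\pi_v,\tau)$ is replaced by $(\pi_v',w\tau)$. Now apply the theorem.
\end{proof}

\section{On conjecture 5.10 of \cite{Bo1}}

Suppose that $I^v$ is small enough in the sense of \cite{HT} and contains the factor $\Z_p^\times$. Let $\pi_v,\pi'_v$ be cuspidal representations of $GL_g(F_v)$ with the same supercuspidal reduction. Let $\xi,\xi'$ be totally congruent, and equipped with lattices having isomorphic reductions. For $tg\le d$, consider the integral Harris--Taylor local systems $\mathcal L=HT_{\OC_L,\xi}(\pi_v,\Pi_t)$ and $\mathcal L'=HT_{\OC_L,\xi'}(\pi'_v,\Pi_t)$ of \cite[\S5]{Bo2}. They live on the Newton stratum of height $tg$ at level $I^vK_v(n)$, $n\geq1$, and their reductions are isomorphic.

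\begin{thm}\label{thm-torsion}
In cases \emph{(A)} and \emph{(B)}, for every $i$ and $n$, the torsion submodules of $H^i_c(\mathcal L)_\m$ and $H^i_c(\mathcal L')_\m$ have the same reduction modulo $\varpi_L$ in the Grothendieck group of modules over the Hecke algebra of $(GL_d(F_v),K_v(n))$.
\end{thm}

\begin{proof}
Let $A_i$ and $T_i$ be the classes of the reductions of the free quotient and of the torsion submodule of $H^i_c(\mathcal L)_\m$. By \cite[Proposition 3.12]{Bo1}, recalled in \cite[\S4]{Bo2}, $A_i$ is a fixed multiple of $e_{\pi_v}$ times a sum, over the $\Pi\in\m$, of terms weighted as in (\ref{eq-boyer}). Their local factors have the form described before corollary \ref{coro-boyer}, and are induced together with $\Pi_t$. The proof of that corollary shows that $A_i=A_i'$.

For a module of finite length, the kernel and cokernel of $\varpi_L$ have the same class. So the class of $H^i_c(\mathcal L/\varpi_L)_\m$ is $A_i+T_i+T_{i+1}$. It follows that $T_i+T_{i+1}=T_i'+T_{i+1}'$ for all $i$, and descending induction gives $T_i=T'_i$.
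\end{proof}

\section{Two counterexamples}

\begin{prop}\label{prop-ex1}
Let $l$ be a proper prime divisor of $d$, and put $s=d/l$. There are $F$, $G$, $v$, $\m$, a level $I^v$, and cuspidal representations $\pi_v,\pi'_v$ of $GL_l(F_v)$ with the same supercuspidal reduction, for which the conclusion of corollary \ref{coro-boyer} fails with $\xi=\xi'=1$. The level is small enough in the sense of \cite{HT}, and it satisfies the level condition of \emph{(B)} at as many places as we wish.
\end{prop}

\begin{proof}
Take $E$ of discriminant prime to $3l$, and $F=E(\zeta_{3l})$. Then $F=F^+E=F^+(\zeta_3)$, so $F/F^+$ is unramified at all finite places. Let $\mu$ be the group of roots of unity of $F$. Choose $G$ with $\Sigma$ prime to $|\mu|$. Choose a finite set $Y\subset\spl$, prime to $|\mu|$, containing all places of $\spl$ above some large split prime $x_0$. Note that $l\mid q_y-1$ for $y\in Y$.

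Let $\K^v\subset U_d(\A^{\infty,v})$ be the product of the pro-$p_y$ Iwahori subgroups at $y\in Y$, of the principal units at $\Sigma$, and of hyperspecial subgroups elsewhere. With $Z_c$ as in lemma \ref{lem-GU}, let $Z'\subset Z_c$ be obtained by replacing $\Z_{x_0}^\times$ with $1+x_0\Z_{x_0}$. Put $I^v=Z'\K^v$. Its projection at $x_0$ is torsion free.

Let $\theta$ be a regular character of $\F_{q_v^l}^\times$, and $\sigma_\theta$ the associated cuspidal representation of $GL_l(\F_{q_v})$. Let $\pi_\theta$ be the corresponding depth zero cuspidal representation, trivial on a fixed uniformizer. For $\pi_v=\pi_\theta$, $r=s$ and $i=0$, the local factor in (\ref{eq-boyer}) has dimension one. Sum over all $\m$. By (\ref{eq-N}) and the first decomposition in lemma \ref{lem-GU}, we get a nonzero multiple, independent of $\theta$, of
$$n(\theta)=\sum e_{\K^v,1}(\pi[s]),$$
summed over the $\pi\in\CC(\xi_s)$ whose component at $v$ is an unramified twist of $\pi_\theta$. It suffices to find $\theta,\theta'$ such that $\pi_\theta,\pi_{\theta'}$ have the same supercuspidal reduction and $n(\theta)\neq n(\theta')$.

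(a) We make lemma \ref{lem-descent} explicit. At each $x\neq v$ we give a virtual representation $\sigma_x$ of a maximal compact subgroup $\K'_x$ of $U_l$ such that $f_x'=e_{\K_x',\sigma_x}$, and we compute its trace on $\mu$.

Outside $Y\cup\Sigma$, the group $\K'_x$ is hyperspecial, and $\sigma_x$ is a character which compensates for the ramification of $\kappa_s$.

Let $x\in\Sigma$, with residue cardinality $q$. If $\pi_x$ is a twist of the Steinberg representation, then $\speh_s(\pi_x)$ is a combination of properly induced representations, and contributes $0$. If $\pi_x$ is cuspidal, it contributes, up to a fixed sign, the dimension of the invariants of $\JL^{-1}(\st_s(\pi_x))$ under the principal units. This is $l$ in depth zero, and $0$ otherwise. So $\pm\sigma_x$ is the sum of the regular characters of $\F_{q^l}^\times$. The $q-1$ other characters factor through the norm, which kills $\zeta_l$. Hence $\tr\sigma_x(z)=\mp(q-1)\neq0$ for $z\in\mu$ of order $l$.

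Let $y\in Y$, with residue cardinality $q$. The pro-$p_y$ Iwahori invariants of $\speh_s(\pi_y)$ vanish unless $\pi_y=\prod\st_{t_i}(\chi_i)$ with $\chi_i$ tame characters. In that case their dimension is that of the minimal Jacquet module. By the hook length formula, this is
$$d!\prod_ia_{t_i},\qquad\text{where }a_t=\prod_{j=0}^{s-1}\frac{j!}{(t+j)!}.$$
The Grothendieck ring of the groups $GL_n(\F_q)$ is polynomial in the generalized Steinberg representations. Let $\varphi$ be its character sending $\st_t(\chi)$ to $a_t$ when $\chi$ is a character of $\F_q^\times$, and the other generators to $0$. Then $\sigma_y$ is the virtual representation of $H=GL_l(\F_q)$ such that $\dim(V\otimes\sigma_y)^H=d!\,\varphi(V)$ for all $V$. For central $z$ we get $\tr\sigma_y(z)=d!\,\varphi(|H|1_{\{z\}})$. By \cite[7.5]{DL},
$$|H|\,1_{\{z\}}=\frac1{l!}\sum_{\omega\in\mathfrak S_l}\dim R_{T_\omega}(1)\sum_\vartheta\vartheta(z)^{-1}R_{T_\omega}(\vartheta),$$
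where $\vartheta=(\vartheta_i)$ runs through the characters of $T_\omega=\prod\F_{q^{r_i}}^\times$.

Let $b_r$ be the Newton power sums associated with the elementary symmetric functions $a_t$. By Green's theory \cite[Ch.~IV]{Mac}, $\varphi(R_{T_\omega}(\vartheta))$ equals $\prod b_{r_i}$ if every $\vartheta_i$ factors through the norm to $\F_q^\times$, and $0$ otherwise. So the inner sum contributes $\prod(q-1)b_{r_i}$ if $z^{r_i}=1$ for all $i$, and $0$ otherwise. Therefore $\tr\sigma_y(z)=0$ if $z^l\ne1$. If $z$ has order $l$, only the $l$-cycles contribute, and $\tr\sigma_y(z)$ is a nonzero multiple of $b_l$.

Now $b_l>0$. Indeed, the sequences $(1/(t+j)!)_t$ are multiplier sequences by Laguerre's theorem, cf. \cite{PS}. So the entire function $\sum a_tX^t$ has only real zeros, necessarily negative. Its order is $1/s<1$. Hence it equals $\prod(1+\alpha_iX)$ with all $\alpha_i>0$, and $b_l=\sum\alpha_i^l$.

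Put $\sigma=\xi_s\otimes\bigotimes\sigma_x$ and $u(z)=\tr\sigma(z)$. We have shown that on $\mu$ the function $u$ vanishes outside $\mu_l$, and is nonzero on the elements of order $l$.

(b) By proposition \ref{prop-trace} and (\ref{eq-reg}), $c_{l,1}n(\theta)$ is the Euler characteristic of the arithmetic groups of $U_l$ of maximal level $\prod\K'_x$, with coefficients in $\sigma\otimes\sigma_\theta^\vee$. Neither these groups nor $\sigma$ depend on $v$. Using equivariant triangulations, we write it as a finite sum over orbits of cells $c$, with finite stabilizers $\Gamma_c$:
$$\sum_c\frac{(-1)^{\dim c}}{|\Gamma_c|}\sum_{\gamma\in\Gamma_c}\tr(\gamma\mid\sigma\otimes\sigma_\theta^\vee).$$
The central elements of $U_l$ lying in $\Gamma_c$ are those of $\mu$. Any other $\gamma\in\Gamma_c$ generates a field of degree $l$ over $F$. So for large $p$ it is regular semisimple modulo $v$, and $|\tr\sigma_\theta(\gamma)|\le l$. As $v$ varies, we therefore have
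$$c_{l,1}\,n(\theta)=\chi_0\prod_{i=1}^{l-1}(q_v^i-1)\sum_{z\in\mu_l}u(z)\theta(z)^{-1}+O(1).$$
Here $\chi_0$ is the orbifold Euler characteristic, which is nonzero by Gauss--Bonnet. By (a), the last sum is a nonconstant function of $\theta|_{\mu_l}$.

Take $p$ large, with $q_v\equiv1\bmod4$. Then $(q_v^l-1)/(q_v-1)$ exceeds $l$ and is divisible by $l$ exactly once. It thus has a prime factor $l'\neq l$, and $l'\nmid q_v-1$. Let $\theta_0$ have order $l'$. For $\eta$ of $l$-power order, the $\pi_{\theta_0\eta}$ all have the same supercuspidal reduction, and $\eta|_{\mu_l}$ is arbitrary. So $n(\theta_0\eta)$ takes at least two values.
\end{proof}

\begin{prop}\label{prop-ex2}
For $d=4$ and $l=7$, there are $F$, $G$, and weights $\xi,\xi'$ having lattices, stable under the maximal compact subgroup of $G(\Q_7)$, with isomorphic reductions, such that the following holds. For some $v$ at which $l$ is banal, some small enough $I^v$ and some $\m$, we have $\NC_2(\xi)\neq0$ and $\NC_2(\xi')=0$.
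\end{prop}

\begin{proof}
(a) Let $\chi_{a,b,c}$ be the character of $SO_6=SL_4/\{\pm1\}$ with infinitesimal character $(a,b,c)$. Its degree is $(a^2-b^2)(a^2-c^2)(b^2-c^2)/12$. By Weyl's formula, its value on a rotation of angle $\alpha\neq0$ in one plane is
$$\frac{(b^2-c^2)\cos a\alpha+(c^2-a^2)\cos b\alpha+(a^2-b^2)\cos c\alpha}{2(1-\cos\alpha)^2}.$$
Let $\Omega$ be the set of these rotations with $8\alpha\in2\pi\Z$, including the identity. Put $\chi_m=\chi_{m,1,0}$, which has highest weight $(m-2,m-2,0,0)$ for $SL_4$. On $\Omega\setminus\{1\}$, the function $2(1-\cos\alpha)\chi_m$ equals $m^2$ if $8\mid m$, and $m^2-1$ if $m\equiv\pm1\bmod8$. Also $\chi_{9,8,7}$ is the character of $\Sym^{14}$. We find that, on $\Omega$,
\begin{gather*}
\chi_{16}=-8\,\chi_{9,8,7},\qquad\frac{\chi_{m-1}\chi_{m+1}}{\chi_m^2}=1-\frac4{m^2}\quad(8\mid m),\\
\frac{\chi_9\chi_{25}}{\chi_{15}^2}=\frac{195}{196},\qquad\frac{\chi_7\chi_{63}}{\chi_9\chi_{49}}=\frac{124}{125}.
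\end{gather*}
Taking $m=8,16,24,64,128$, we see that the constants
$$\tfrac{15}{16},\ \tfrac{63}{64},\ \tfrac{143}{144},\ \tfrac{1023}{1024},\ \tfrac{4095}{4096},\ \tfrac{195}{196},\ \tfrac{124}{125}$$
are Laurent monomials in the $\chi_m$. A homomorphism $\Q_{>0}^\times\to\Q$ which kills the first six takes, at $2,3,5,7,11,13,31$, the values $5t,8t,12t,14t,18t,18t,24t$ for some $t$. If it also kills the seventh, then $t=0$. Hence some power $2^h$, $h\ge1$, is a Laurent monomial $\prod\chi_m^{e_m}$, and
$$\chi_{16}^{2h}=\chi_{9,8,7}^{2h}\prod\chi_m^{6e_m}\quad\text{on }\Omega.$$

Move the negative powers to the left, and multiply both sides by $\chi_{2400}^2$. All exponents are even. So, after twisting by powers of the determinant, we obtain two lists of irreducible representations of $GL_4$ whose tensor products factor through $PGL_4$. In the first list, all highest weights have the form $(a,a,b,b)$. The second contains a twist of $\Sym^{14}$.

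The two tensor products have the same trace on $\mathrm{diag}(t,t^7,t^{49},t^{343})$ whenever $t^{2400}=1$. Indeed, if $t^{48}=1$, this element lies in $\Omega$ up to a scalar. Otherwise it is regular, and the Weyl numerator of $\chi_{2400}$ has two equal rows, so both traces vanish.

(b) Take $E=\Q(\sqrt{-3})$, in which $7$ splits. Take $F^+$ of large prime degree and totally ramified at $7$, and let $B$ be a division algebra above $7$. Distribute each list over the copies of $GL_4$ in $G_\C$, and complete it with trivial representations. This defines $\xi$ and $\xi'$, with $\xi_2\neq0$ and $\xi'_2=0$. In the division algebra above $7$, an element of finite order prime to $7$ has eigenvalues $t,t^7,t^{49},t^{343}$, the same in every copy of $GL_4$. So $\xi$ and $\xi'$ have the same Brauer character, and the lattices exist by \S\ref{para-KHT}.

At a torsion free level, the Euler characteristic of $U_2$ with any nonzero coefficients is nonzero. Use $\xi_2$ tensored with types of cuspidal representations at $\Sigma$. By proposition \ref{prop-trace}, some $\pi\in\CC(\xi_2)$ is then cuspidal above $\Sigma$. The distribution $h\mapsto h(\pi[2])$ on $U_4(\A^\infty)$ is nonzero. By proposition \ref{prop-trace} and lemma \ref{lem-GU}, the parameter $\pi[2]$ occurs in the cohomology of $G$ in weight $\xi$ at some small level. Since $[F(\zeta_7):F]=6$, we can choose $v$ away from this level with $q_v$ of order $6$ modulo $7$. Then $\NC_2(\xi)\ne0$ for the ideal $\m$ of this representation, whereas $\NC_2(\xi')=0$ by (\ref{eq-N}).
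\end{proof}

\end{document}
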